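\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Preimages under the Farey map]{A short proof of the effective estimate for preimages under the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heersink showed that the preimage of an interval $[\alpha,\beta]\subseteq(0,1]$ under the $n$th iterate of the Farey map has Lebesgue measure $\log(\beta/\alpha)/\log n$, up to a relative error $O_{\alpha,\beta}(1/\log n)$. We give a one-page proof with explicit constants, using only calculus. An induction shows that the relevant density is nearly constant away from the origin, and the constant is then determined by the fact that the total mass is $1$.
\end{abstract}

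\maketitle

\section{Introduction}

Let $\lambda$ be Lebesgue measure on $[0,1]$, and let $G(x):=\{1/x\}$ be the Gauss map, which deletes the first digit of a continued fraction $x=[a_1,a_2,\ldots]$. How fast does $\lambda(G^{-n}[0,u])$ approach its limit $\log(1+u)/\log2$? This question of Gauss was answered with increasing precision by Kuzmin, L\'evy, Wirsing and Babenko; an account is given in \cite{IK}.

The same question can be asked about the Farey map
\[
F(x):=\min\left(\frac{x}{1-x},\frac{1-x}{x}\right),\qquad F(0):=F(1):=0,
\]
which lowers the first digit by one and deletes it when it reaches zero. Here the invariant measure $d\mu:=dx/x$ is infinite, and mass accumulates at the fixed point $0$. The problem is therefore to find the rate at which $\lambda(F^{-n}[\alpha,\beta])$ tends to zero when $\alpha>0$. The basic example is $\mathscr C_n:=F^{-(n-1)}[1/2,1]$, the $n$th sum-level set, whose irrational points are those with $a_1+\cdots+a_k=n$ for some $k$.

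Fiala and Kleban \cite{FK} showed that $\liminf\lambda(\mathscr C_n)=0$ and conjectured that $\lambda(\mathscr C_n)\to0$. Kesseb\"ohmer and Stratmann obtained $\lambda(\mathscr C_n)\sim\log2/\log n$ in \cite{KSt2} and treated general intervals in \cite{KSt1}, relying on the infinite ergodic theory of Aaronson \cite{A} and of Kesseb\"ohmer and Slassi \cite{KSl}. Heersink \cite[Theorem 1]{H} then supplied an error term:
\begin{equation}\label{eH}
\lambda(F^{-(n-1)}[\alpha,\beta])=\frac{\log(\beta/\alpha)}{\log n}\left(1+O_{\alpha,\beta}\left(\frac1{\log n}\right)\right).\qquad(n\to\infty)
\end{equation}
(Implied constants depend only on the parameters shown as subscripts.) We give a short proof of \eqref{eH} in the following explicit form.

\begin{theorem}\label{T1}
If $0<\alpha\leq\beta\leq1$ and $n\geq2$, then
\[
\frac{\log(\beta/\alpha)}{\log n}\left(1-\frac4{\log n}-\frac1{\alpha n}\right)\leq\lambda(F^{-(n-1)}[\alpha,\beta])\leq\frac{\log(\beta/\alpha)}{\log n}.
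\]
\end{theorem}

Theorem \ref{T1} comes from pointwise bounds for the iterates of the transfer operator
\begin{equation}\label{eF}
\hat Ff(x):=(1-t)f(t)+tf(1-t),\qquad\text{where }t=t(x):=\frac{x}{1+x}\in[0,1/2].
\end{equation}
The preimages of $x$ under $F$ are $t$ and $1-t$, and $dx/x=dt/(t(1-t))$. A change of variables on each branch thus gives $\int_B\hat Ff\,d\mu=\int_{F^{-1}B}f\,d\mu$ for $f\in L^1(\mu)$ and Borel sets $B\subseteq[0,1]$. Put $\varphi_0(x):=x$ and $\varphi_n:=\hat F^n\varphi_0$. Since $\varphi_0\,d\mu=d\lambda$, we have
\begin{equation}\label{eM}
\lambda(F^{-n}B)=\int_B\varphi_n(x)\,\frac{dx}{x},\qquad\text{and in particular}\qquad\int_0^1\varphi_n(x)\,\frac{dx}x=1.
\end{equation}

\begin{theorem}\label{T2}
The numbers $c_n:=\varphi_n(1)$ satisfy:
\begin{enumerate}[(a)]
\item $\displaystyle\frac{nx}{1+nx}\,c_n\leq\varphi_n(x)\leq c_n$ for all $n\geq0$ and $x\in[0,1]$;
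\smallskip
\item $\displaystyle1-\frac4{\log n}\leq c_{n-1}\log n\leq1$ for all $n\geq2$.
\end{enumerate}
\end{theorem}

Theorem \ref{T1} follows at once. For $x\in[\alpha,1]$ we have $1+(n-1)x\geq\alpha n$, so (a) and (b) give
\[
1\geq\varphi_{n-1}(x)\log n\geq\left(1-\frac1{\alpha n}\right)c_{n-1}\log n\geq1-\frac4{\log n}-\frac1{\alpha n}.
\]
Now integrate over $[\alpha,\beta]$ against $dx/x$ and use \eqref{eM}.

The proof of \eqref{eH} in \cite{H} estimates a Laplace transform by means of a return time identity from \cite{A}, applies Freud's effective Tauberian theorem, and then removes a logarithmic weight and a summation over $n$. Error terms for broad classes of maps are also available from the operator renewal theory of Melbourne and Terhesiu \cite{MT}, which rests on spectral and Fourier analysis. Our proof uses none of these tools and quotes no result. What replaces them is the lower bound in (a), whose inductive step takes one line, together with the tangent line to $\varphi_n$ at $0$.

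Several of the ideas are borrowed. That $\hat F$ preserves increasing concave functions is due to Kesseb\"ohmer and Slassi \cite[Lemma 3.2]{KSl}, and is reproved in Lemma \ref{L1}. This fact is also used in \cite{KSt1,KSt2,H}, and Thaler \cite{T} had earlier exploited concavity for another class of maps. The monotonicity of $(c_n)$ appears in \cite[Section 3.1]{KSt2}. So does the idea of comparing a logarithmically divergent sum with the total mass, in a proof of the result of \cite{FK}. Finally, in (b) we derive the upper bound from monotonicity and then reuse it to get the lower bound. This is the scheme by which Dvoretzky and Erd\H os \cite{DE} estimated the probability that a planar random walk has not returned to the origin by time $n$.

\section{Proof of Theorem \ref{T2}}

\subsection{Proof of (a)}
Let $\mathcal D:=\{f\in C^2[0,1]:f(0)=0,\ f'\geq0,\ f''\leq0\}$.

\begin{lemma}\label{L1}
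If $f\in\mathcal D$, then $\hat Ff\in\mathcal D$, $\hat Ff(1)=f(1/2)$, and $(\hat Ff)'(0)=f'(0)+f(1)$.
\end{lemma}

\begin{proof}
The function $g(t):=(1-t)f(t)+tf(1-t)$ on $[0,1]$ satisfies
\[
g''(t)=(1-t)f''(t)+tf''(1-t)-2f'(t)-2f'(1-t)\leq0.
\]
Being concave and symmetric about $1/2$, it is nondecreasing on $[0,1/2]$. As $t(x)$ is increasing and concave with values in $[0,1/2]$, the composition $\hat Ff(x)=g(t(x))$ is nondecreasing and concave. The remaining claims follow from $g(0)=0$, $g(1/2)=f(1/2)$, $g'(0)=f'(0)+f(1)$ and $t'(0)=1$.
\end{proof}

Since $\varphi_0\in\mathcal D$, every $\varphi_n$ lies in $\mathcal D$. This gives the upper bound in (a), and also
\[
c_{n+1}=\varphi_n(1/2)\leq c_n\leq\cdots\leq c_0=1.
\]
The lower bound in (a) is trivial for $n=0$. Suppose that it holds for $n$, and let $t=t(x)$. Then $\varphi_n(t)\geq c_{n+1}\,nt/(1+nt)$ because $c_n\geq c_{n+1}$, and $\varphi_n(1-t)\geq c_{n+1}$ because $1-t\geq1/2$. By \eqref{eF},
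\[
\varphi_{n+1}(x)\geq c_{n+1}\left((1-t)\frac{nt}{1+nt}+t\right)=c_{n+1}\frac{(n+1)t}{1+nt}=c_{n+1}\frac{(n+1)x}{1+(n+1)x},
\]
which completes the induction.\qed

\subsection{Proof of (b)}
By \eqref{eM} and (a), for every $k\geq0$,
\begin{equation}\label{eU}
1\geq c_k\int_0^1\frac{k\,dx}{1+kx}=c_k\log(k+1).
\end{equation}
Taking $k=n-1$ gives the upper bound.

For the lower bound we first estimate the slope at $0$, which Lemma \ref{L1} expresses as a sum. Use $c_k\leq1$ when $k+1\leq\sqrt n$; for the other $k$, \eqref{eU} gives $c_k\leq2/\log n$. Since $\log n\leq\sqrt n$, we obtain
\begin{equation}\label{eS}
\varphi_{n-1}'(0)=1+\sum_{k=0}^{n-2}c_k\leq1+\sqrt n+\frac{2n}{\log n}\leq\frac{4n}{\log n}.
\end{equation}
By concavity, $\varphi_{n-1}(x)\leq4nx/\log n$. Apply this bound on $[0,1/n]$, and the bound $\varphi_{n-1}\leq c_{n-1}$ on $[1/n,1]$. The result is
\[
1=\int_0^1\varphi_{n-1}(x)\,\frac{dx}x\leq\frac4{\log n}+c_{n-1}\log n.
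\]
This proves Theorem \ref{T2}, and with it Theorem \ref{T1}.\qed

\medskip

We close with two by-products of the argument.

\begin{remark}
The restriction $\alpha>0$ can be removed. Let $s_n:=\varphi_n'(0)=1+\sum_{k<n}c_k$, so that $s_n\geq nc_n$. Then $\varphi_n(x)\leq s_nx/(1+nx)$. Indeed, this is an equality for $n=0$, and inductively
\[
\varphi_{n+1}(x)\leq(1-t)\frac{s_nt}{1+nt}+tc_n=\frac{t}{1+nt}\bigl(s_{n+1}-t(s_n-nc_n)\bigr)\leq\frac{s_{n+1}x}{1+(n+1)x}.
\]
Thus $(1+nx)\varphi_n(x)/x$ lies between $nc_n$ and $s_n\leq2+\sum_{k=2}^n1/\log k$. Both $nc_n$ and the last expression are $n/\log n+O(n/\log^2n)$. Hence the Farey version of Gauss's question has the answer
\[
\lambda(F^{-n}[0,u])=\frac{\log(1+nu)}{\log n}\left(1+O\left(\frac1{\log n}\right)\right),
\]
uniformly for $n\geq2$ and $u\in[0,1]$. Related limit laws for digit sums are found in \cite{KSl}.
\end{remark}

\begin{remark}
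We also recover the weighted estimate stated in \cite[Remark 2]{H}. If $\varphi\in\mathcal D$ and $\int\varphi\,d\mu=1$, then $\varphi(1)\leq1\leq\varphi'(0)$ by concavity. The proof of Theorem \ref{T2} therefore applies with $\varphi$ in place of $\varphi_0$. The only change is that the initial term $1$ in \eqref{eS} becomes $\varphi'(0)$, so that $4$ is replaced by $4\varphi'(0)$. After scaling, every $\varphi\in\mathcal D$ satisfies
\[
\hat F^{n-1}\varphi(x)\log n=\int_0^1\varphi\,d\mu+O_\alpha\left(\frac{\varphi'(0)}{\log n}\right)\qquad(\alpha\leq x\leq1,\ n\geq2).
\]
Given a real $f\in C^2[0,1]$, put $M:=\|f\|_\infty+\|f'\|_\infty+\|f''\|_\infty$. Both $M(3x-x^2)$ and $xf(x)+M(3x-x^2)$ belong to $\mathcal D$ and have slope at most $4M$ at $0$. Subtracting their estimates and integrating over $[\alpha,\beta]$ against $\mu$ yields
\[
\int_{F^{-(n-1)}[\alpha,\beta]}f\,d\lambda=\frac{\log(\beta/\alpha)}{\log n}\left(\int_0^1f\,d\lambda+O_\alpha\left(\frac M{\log n}\right)\right).
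\]
\end{remark}

\end{document}
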